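# Generalized universality in the massive sine-Gordon model without truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The condensate phase of the two-dimensional massive sine-Gordon model and its super-universal effective potential are established on the lattice without approximation. For every $\beta^2<8\pi$ the phase boundary is located within cutoff-independent factors, which proves Coleman's transition in bosonized QED$_2$. The condensate survives at and slightly above $\beta^2=8\pi$. The infrared imprint of a non-renormalizable coupling exceeds the local potential prediction by a power of the cutoff.

## I. INTRODUCTION

Universality is usually decided at a single fixed point, by discarding the couplings which shrink in the ultraviolet (UV) scaling regime. A flow which passes through a second scaling regime need not respect this classification. The infrared (IR) evolution may amplify what was suppressed before, or erase the memory of a relevant coupling. Such effects are normally studied with truncated flow equations, and it is then hard to tell a property of the theory from a property of the truncation.

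Nagy, Nándori, Polonyi and Sailer [1] found both effects in the massive sine-Gordon (MSG) model, in the local potential approximation (LPA). For $\beta^2<8\pi$ they obtained a molecular phase with a condensate and an ionized phase without one. In cutoff units the phases meet where the fundamental coupling and the mass satisfy $u_1\propto M^{2-\beta^2/4\pi}$, and the IR potential of the molecular phase is independent of the bare one. For $\beta^2>8\pi$ they found no condensate, but an IR amplitude $u_1M^{\beta^2/4\pi}$ which still reveals the bare coupling. They called this the renormalization group (RG) microscope. At $\beta^2=4\pi$ the transition is the one predicted by Coleman [2] for QED$_2$ at vacuum angle $\theta=\pi$.

The truncations have since been improved [3], and the critical point of QED$_2$ has been computed to high precision [4]. Rigorous infinite-volume results for the massive model cover the weakly coupled side [5–7]. For the massless model, screening is known at small $\beta$ and at $\beta^2=4\pi$ [8]. A recent preprint obtains a gap at $\beta^2=8\pi$ from a pinning criterion on free boxes [9]. For integer-valued heights, Lammers proved a dichotomy between localized and rough surfaces [10]. Ref. [11] derives Gaussian limits for such heights on free rectangles and shows that their coefficient is either zero or at least $8\pi$. To our knowledge, no proof of the broken phase of the massive model has been given at $\beta^2=4\pi$, or throughout $\beta^2<8\pi$, uniformly in the cutoff.

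We give such a proof by replacing the flow equation with inequalities between blocks. Sections II C and III A follow the free-rectangle strategy of [11], and we claim no priority for that strategy or for the pinning of the massless surface. The new steps are a blocking estimate whose total loss stays bounded as the cutoff is removed, and the passage to the massive theory.

Section II states the results and controls the flow of the fundamental mode. The condensate and the effective potential are derived in Sect. III. The RG microscope is treated in Sect. IV and QED$_2$ in Sect. V. Section VI lists what remains open.

## II. BLOCKING IN REAL SPACE

We use a periodic $N\times N$ square lattice, with spacing $1/\Lambda=1$ and action

$$
S=\frac12\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2+\sum_x\Big[\frac12M^2\phi_x^2+\sum_{n\ge1}u_n\cos n\beta\phi_x\Big]. \tag{1}
$$

We assume $0<M\le1$, $u_1>0$, $(-1)^{n+1}u_n\ge0$ and $\sum|u_n|<\infty$. These are the signs generated by the flow in [1], and they include the pure cosine. Put

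$$
u=\min(u_1,1),\qquad \Delta=\frac{\beta^2}{4\pi},\qquad h=\frac\pi\beta,\qquad d(\Phi)={\rm dist}(\Phi,2h\mathbb Z).
$$

The periodic part of the exact effective potential is defined by

$$
W(j)=\lim_{N\to\infty}N^{-2}\ln\langle e^{j\sum\phi_x}\rangle,\qquad
V_{\rm eff}(\Phi)=\sup_j\,[j\Phi-W(j)]-\tfrac12M^2\Phi^2 .
$$

The condensate is $v=W'(0+)$, and $v>0$ means that $\phi\to-\phi$ is spontaneously broken. The IR amplitude is $\mathcal A=V_{\rm eff}(0)-V_{\rm eff}(h)$.

Fix $\beta>0$ and $u_0\in[0,1]$, and consider all potentials with $u\ge u_0$. Section II B provides a constant $\kappa(\beta)>0$, bounded below on compact intervals. We call an exponent $\gamma$ *admissible* if

$$
\gamma>\Delta(1-\kappa u_0^2)\qquad\text{or}\qquad\gamma=\Delta<2 .
$$

Positive constants $c,C$ depend only on $\beta,u_0,\gamma$.

**Theorem.**

(a) *Let $\gamma<2$ be admissible. As $M^{2-\gamma}/u\to0$, uniformly in the bare potential,*

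$$
v\to h,\qquad \sup_\Phi\big|M^{-2}V_{\rm eff}(\Phi)+\tfrac12d(\Phi)^2\big|\to0 .
$$

(b) *For the pure cosine with $\beta^2<8\pi$ and small $u$, there is a critical mass $M_c$ with $v>0$ for $M<M_c$ and $v=0$ for $M>M_c$. It satisfies $cu\le M_c^{2-\Delta}\le Cu$.*

(c) *For every admissible $\gamma$, $\mathcal A\ge c\min(M^2,uM^\gamma)$. In the setting of (b), also $\mathcal A\le C\min(M^2,uM^\Delta)$.*

The endpoint $\gamma=\Delta$, part (b) and the upper bound in (c) use the weak-coupling theorem quoted in Sect. II D. The rest does not.

For the proof we set $\varphi=\phi-h$, which turns the periodic potential into $-\sum|u_n|\cos n\beta\varphi$. Let $Z(a)$ be the partition function with mass term $\frac12M^2(\varphi-a)^2$, so that (1) corresponds to $a=-h$. The vacuum energy $E(a)=\lim N^{-2}\ln[Z(0)/Z(a)]$ is even and has period $2h$. Completing the square gives $W(M^2s)=\frac12M^2s^2-E(s-h)+E(h)$, and hence

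$$
V_{\rm eff}(\Phi)=\sup_s\big[E(s-h)-\tfrac12M^2(s-\Phi)^2\big]-E(h). \tag{2}
$$

### A. Comparison of actions

Call a model *positive* if its weight is $\exp[-\frac12\mathcal Q(\varphi)+\sum_iz_i\cos\ell_i(\varphi)]$, with $\mathcal Q$ a positive definite quadratic form, $\ell_i$ linear and $z_i\ge0$. The model with $a=0$ is positive. To *stiffen* a model is to add $z\cos Y$ or $-zY^2$ to the exponent, with $z\ge0$ and $Y$ linear.

Let $Z'$ be the partition function with arbitrary constant phases in the cosines and a linear form $X$ added to the exponent. The following inequalities go back to [12]:

$$
\text{stiffening lowers } Z'/Z,\text{ and hence } \langle e^X\rangle \text{ and } \langle X^2\rangle; \tag{3}
$$

$$
\langle\cos X\cos Y\rangle\ge\langle\cos X\rangle\langle\cos Y\rangle,\text{ so stiffening raises }\langle\cos X\rangle; \tag{4}
$$

$$
\langle e^X\rangle\ge e^{\langle X^2\rangle/2},\qquad\langle\cos X\rangle\ge e^{-\langle X^2\rangle/2}. \tag{5}
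$$

To prove them, draw $\xi-\eta$ from the original model and $\xi+\eta$ independently from the primed one. The Gaussian and linear terms factorize in $\xi,\eta$. Each cosine, with phase $\alpha_i$, contributes $2z_i\cos(\ell_i(\xi)+\alpha_i/2)\cos(\ell_i(\eta)+\alpha_i/2)$ to the exponent. Expanding these terms gives $\mathbb E[F(\xi)F(\eta)]\ge0$ for real $F$.

The choice $F=\sin(Y+\alpha/2)$ yields $\langle\cos Y\rangle\ge\langle\cos(Y+\alpha)\rangle'$, which says that $\partial_z\ln(Z'/Z)\le0$. Quadratic terms follow from $Y^2/2=\lim_{\epsilon\to0}(1-\cos\epsilon Y)/\epsilon^2$. For two identical copies, $F=\sin X\sin Y$ gives (4). Subtracting the mean from $F=e^X$ or $\cos X$ gives $\langle e^X\rangle\ge\langle e^{X/2}\rangle^4$ and $\langle\cos X\rangle\ge\langle\cos(X/2)\rangle^4$. Iteration gives (5).

By taking limits we may impose linear constraints and include uniformly distributed angles. We may also restrict an angle to $\{0,\pi\}$, through an infinite coefficient of its doubled cosine. Massless constant modes are allowed when the observable is periodic in them.

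From (3), Jensen's inequality and periodicity, followed by (2), we obtain

$$
0\le E(a)\le\tfrac12M^2d(a)^2,\qquad \mathcal A=E(h). \tag{6}
$$

### B. Blocks and charges

Assign to each plaquette half of each of its bonds and a quarter of each of its sites. A *block* $B$ is a rectangle of plaquettes. The expectation $\langle\cdot\rangle_B$ uses their gradient terms and the potential $-u\cos\beta\varphi$, with no mass and with the constant mode integrated over one period.

Let $\bar\varphi_B$ be the block average and $Y_B$ the average over the left side, both with trapezoidal weights. Let $X_B$ be the right side average minus $Y_B$.

Gluing blocks together is a stiffening. Consider blocks $B_i$ with disjoint interiors, inside a larger block or inside the torus with $a=0$. Then (3) gives, for $\lambda\ge0$,

$$
\Big\langle\prod_ie^{X_i}\Big\rangle\le\prod_i\langle e^{X_i}\rangle_{B_i},\qquad
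\Big\langle\prod_ie^{\lambda[\cos(\beta A_i+\alpha)-1]}\Big\rangle\le\prod_i\frac{\langle e^{\lambda\cos(\beta A_i+\alpha)}\rangle_{B_i}}{\langle e^{\lambda\cos\beta A_i}\rangle_{B_i}} . \tag{7}
$$

Here $X_i$ is linear in the gradients in $B_i$, and $A_i$ is $Y_{B_i}$ or $\bar\varphi_{B_i}$. For the second inequality, first replace $\prod e^\lambda$ by the smaller number $\langle\prod e^{\lambda\cos\beta A_i}\rangle$, and then cut. Variances of sums $\sum X_i$ are likewise subadditive.

A current $J$ on the bonds defines the linear form $\frac12\sum_\square\sum_{e\in\square}J_e\nabla_e\varphi$, where $\square$ runs over plaquettes. Its Gaussian variance is at most the *energy* $\frac12\sum_\square\sum_{e\in\square}J_e^2$. For a square, $X_B$ has energy one.

We shall use one elementary construction. Suppose sources of total zero and size $O(1/s)$ per site lie on the sides of boundedly many adjacent rectangles, each with sides of order $s$. Transport along rows and columns joins them by a current $O(1/s)$, whose energy is $O(1)$.

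For a Gaussian covariance $G$ and activities $z_x\ge0$, Fourier expansion of $\exp\sum z_x\cos\beta\varphi_x$ gives a gas of integer charges. In terms of modified Bessel functions,

$$
P(q)\propto\prod_xI_{q_x}(z_x)\,e^{-\beta^2(q,Gq)/2},\qquad
\langle(f,\varphi)^2\rangle=(f,Gf)-\beta^2\,\mathbb E(q,Gf)^2 . \tag{8}
$$

In particular $\beta^2\mathbb E(q,g)^2\le(g,G^{-1}g)$. We need two consequences.

First, take a single plaquette with activity $u/4$ at its corners. Its constant mode enforces neutrality, and each nearest-neighbour dipole has probability at least $cu^2$. These dipoles span the neutral vectors. By (8), every gradient form therefore has variance at most $1-16\kappa u^2$ times its energy, for some $\kappa(\beta)>0$. This defines $\kappa$.

Second, let the activity lie inside a square, and let $P^{\rm D}$ be the gas with Dirichlet conditions on that square. Inside it, the original Gaussian field is the Dirichlet field plus an independent solution $H$ of the free field equation. Choose $\chi$ equal to one on the active sites and zero on the boundary. Summation by parts shows that the Dirichlet quadratic form of $\chi H$ equals $\sum_{\langle xy\rangle}H_xH_y(\chi_x-\chi_y)^2$. Thus $U(q)=\frac12\beta^2\mathbb E_H(q,H)^2$ obeys

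$$
\mathbb E^{\rm D}U\le T:=\frac12\sum_{\langle xy\rangle}(\chi_x-\chi_y)^2\,\mathbb E_H[H_xH_y].
$$

Since $P\propto e^{-U}P^{\rm D}$ and $U\ge0$, Jensen's inequality gives, for any event $\mathcal F$,

$$
P(\mathcal F)\ge P^{\rm D}(\mathcal F)\,e^{-T/P^{\rm D}(\mathcal F)}\ge P^{\rm D}(\mathcal F)-T. \tag{9}
$$

### C. Asymptotic scaling

Let $B$ be a square whose side $L$ is a multiple of 8. Its *core* is the concentric block of side $L/2$. Our running coupling $p(L)$ is the expectation of $\cos\beta Y_B$ when the cosine is kept on the core only. By (4), $\langle\cos\beta Y_B\rangle_B\ge p(L)$.

Equivalently, impose $Y_B=0$ and add a common uniform angle $\zeta$ to the arguments of the cosines. With $Q$ the total charge,

$$
p(L)=\langle\cos\zeta\rangle=P(Q=1)/P(Q=0).
$$

Let $p^{\rm D}(L)$ be the same ratio for Dirichlet conditions on $\partial B$.

Let $\chi$ fall linearly from one on the core to zero at distance $L/8$ from $\partial B$. Then (8) gives $\mathbb E^{\rm D}Q^2\le C$. The probabilities $P^{\rm D}(Q=s)$ are Fourier coefficients of a positive function, so the largest is at $s=0$, and Chebyshev's inequality bounds it below.

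Where $\chi$ varies, harmonic measure is $O(1/L)$ per boundary site [13]. Hence $H_x=H_x-Y_B$ is represented by a current of bounded energy, and $T\le C$. Using (9), we have

$$
P^{\rm D}(Q=0)\ge c,\qquad p^{\rm D}\le1,\qquad p\ge c\,p^{\rm D}e^{-C/p^{\rm D}} . \tag{10}
$$

For the blocking step take a square $\hat B$ of side $KL$, where $K$ is a multiple of 16, and impose $Y_{\hat B}=0$. Tile its core by $K^2/4$ squares $B_k$ of side $L$, and keep the cosine on their cores only. Give the first $k$ cores a common angle $\zeta$ and every other core its own angle. Let $p_k=\langle\cos\zeta\rangle$ in this model. Then $p_0=0$, and $p_k\le p(KL)$ by (4).

In model $k-1$, let $\zeta'$ be the angle of $B_k$ and put $F(r,s)=\langle\cos(r\zeta+s\zeta')\rangle\ge0$. Identifying the two angles gives

$$
p_k=\frac{\sum_sF(1-s,s)}{\sum_sF(-s,s)},\qquad p_{k-1}=F(1,0).
$$

Imposing $\varphi=0$ on $\partial B_k$ is a stiffening which decouples $\zeta'$. Therefore $F(-s,s)\le P^{\rm D}(Q=s)/P^{\rm D}(Q=0)$, and the denominator lies in $[1,C]$.

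In the numerator, (4) gives $F(1-s,s)+F(1+s,-s)\ge2p_{k-1}F(-s,s)$. We use this for $|s|\ne1$, and keep only $F(0,1)$ from the other two terms. The result is

$$
p_k\ge p_{k-1}-2p^{\rm D}(L)\,p(KL)+cF(0,1). \tag{11}
$$

To bound $F(0,1)$, write $\zeta'=(\zeta'+\beta Y_{B_k})+\beta(Y_{\hat B}-Y_{B_k})$ and represent the last difference by a current outside $B_k$. On the square annulus with radii $3L/2$ and $KL/8$ around the centre of $B_k$, use the lattice Coulomb current $y/(2\pi|y|^2)+O(|y|^{-2})$ [13]. Complete it on both sides by the construction of Sect. II B. The energy is $(2\pi)^{-1}\ln K+O(1)$.

At least one quadrant of the annulus lies in the core of $\hat B$, where the active plaquettes form a periodic pattern of density $1/4$. They therefore carry at least $1/16$ of the energy, up to $O(1)$.

Now release the constraint, cut out $B_k$, and cut the rest into single plaquettes, whose constant modes absorb the angles. By (4), (5) and the definition of $\kappa$,

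$$
F(0,1)\ge c\,K^{-\Delta(1-\kappa u^2)}p(L).
$$

Summing (11) over $k$ yields, with $c$ independent of $K$,

$$
p(KL)\ge\frac{c\,K^{2-\Delta(1-\kappa u^2)}}{1+K^2p^{\rm D}(L)}\,p(L). \tag{12}
$$

Let $\gamma>\Delta(1-\kappa u_0^2)$, and fix $K$ so large that the numerator exceeds $2K^{2-\gamma}$. If $p^{\rm D}(L)\le K^{-2}$, the denominator is at most 2. Otherwise (10) bounds $p(L)$ below, and (12) then bounds $p(KL)$ below. Hence

$$
p(KL)\ge\min\{c,\;K^{2-\gamma}p(L)\}. \tag{13}
$$

The single-charge terms give $p(8)\ge cu$. By iteration,

$$
p(L)\ge c\min(1,uL^{2-\gamma}),\qquad L=8,\ 8K,\ 8K^2,\dots \tag{14}
$$

### D. Removal of the cutoff

Each step (12) loses a constant factor. A continuum limit requires (14) at $\gamma=\Delta<2$, so the losses must be made summable. We use the following known result.

*For the pure cosine and $\Delta<2$ there are $c,C$ such that, if $NM\ge1$ and $u_1\le cM^{2-\Delta}$, the measure (1) satisfies the logarithmic Sobolev inequality*

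$$
{\rm Ent}\,F\le\frac2\rho\sum_x\big\langle(\partial\sqrt F/\partial\phi_x)^2\big\rangle,\qquad \rho\ge M^2-Cu_1M^\Delta .
$$

In lattice units this is Theorem 1.6 of Bauerschmidt and Bodineau [6] for $\beta^2<6\pi$, and Theorem 1.1 of Radu's preprint [7] for $\beta^2<8\pi$. Herbst's argument turns it into $\langle e^{j\sum\phi_x}\rangle\le e^{N^2j^2/2\rho}$. Taking $j\to0$ and $j=M^2h$ gives, under the same conditions,

$$
v=0,\qquad N^{-2}\ln[Z(0)/Z(h)]\le CuM^\Delta . \tag{15}
$$

We now convert this upper bound into a lower bound on $p$. Assume $uL^{2-\Delta}\le c_1$, with $c_1$ small. Let $p[\Omega]\le p(L)$ be the running coupling with activity $u$ kept only on a set $\Omega$ of interior sites of the core.

For disjoint sets, give $\Omega$ the angle $\zeta$ and $\Omega'$ the angle $\zeta+\sigma$, where $\sigma\in\{0,\pi\}$ is summed over. Conditioning on $\sigma=0$, and then switching off one set at a time, gives

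$$
p[\Omega\cup\Omega']=\frac{\langle\cos\zeta\rangle+\langle\cos(\zeta+\sigma)\rangle}{1+\langle\cos\sigma\rangle}\ge\frac{p[\Omega]+p[\Omega']}{1+\langle\cos\sigma\rangle}. \tag{16}
$$

Consider an $\ell\times\ell$ array of sites with $u\ell^2>1$, and put

$$
\delta=(u\ell^{2-\Delta})^{1/5},\qquad \mu=\frac1{\delta^2\ell}.
$$

Since $\delta^5>\ell^{-2}$, we have $\mu\le1$ and $\delta\ell\ge1/\delta$. Also $u\mu^\Delta\ell^2=\delta^{5-2\Delta}\le\delta$.

Retain four equal corner arrays, separated by corridors of width between $\delta\ell$ and $2\delta\ell$. Join them one at a time by (16), with $\Omega'$ the array being added. Stiffen by setting $\zeta=0$, imposing Dirichlet conditions on a square at distance $\lfloor\delta\ell/2\rfloor$ around $\Omega'$, and adding the mass $\mu$ inside it. This shows that

$$
(1+\langle\cos\sigma\rangle)^{-1}\ge1-P^{\rm D}(Q\text{ odd}).
$$

Place this square in a torus of side $4\ell$ and mass $\mu$, with activity on $\Omega'$ only. There $1-2P(Q\text{ odd})$ is the ratio of the partition functions with phases $\pi$ and $0$. By (3), this ratio decreases when the activity is extended to the whole torus. Hence (15) gives $P(Q\text{ odd})\le Cu\mu^\Delta\ell^2\le C\delta$.

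In (9), let $\chi$ vary over the inner half of the margin, so that $\sum(\nabla\chi)^2\le C/\delta$. There $\mathbb EH_x^2=\mathbb E[H_x\varphi_x]$ is at most the largest free covariance between $x$ and the Dirichlet boundary. That covariance is at most $Ce^{-c\mu\delta\ell}=Ce^{-c/\delta}$. Thus $T\le C\delta$, and $P^{\rm D}(Q\text{ odd})\le C\delta$.

Including the area lost to the corridors, $p[\Omega]/|\Omega|$ for the array is at least $1-C\delta$ times its smallest value among the four corners. Under repeated subdivision $\delta$ decreases geometrically, so the product of these factors is bounded below.

We stop when $u|\Omega|\le1$. The unnormalized neutral weight is then at most $e$. The Coulomb current gives $G(x,x)\le(2\pi)^{-1}\ln L+C$, so the single-charge terms yield $p[\Omega]\ge cu|\Omega|L^{-\Delta}$. Consequently

$$
p(L)\ge cuL^{2-\Delta}\qquad\text{whenever } uL^{2-\Delta}\le c_1 .
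$$

Larger scales are covered by (13) with any fixed exponent in $(\Delta,2)$. One starts from the last scale covered here, or from $L=8$ if there is none. Thus (14) holds for every admissible $\gamma$.

## III. PHASE STRUCTURE

In this section $\gamma<2$ is admissible, and all squares have sides $8K^i$.

### A. Infrared limit of the blocks

Let $\Theta_B$ denote $\bar\varphi_B$ minus the average over any one side of the square $B$. We show that, as $uL^{2-\gamma}\to\infty$,

$$
\langle e^{t\Theta_B}\rangle_B\to1\ \text{ for each real }t,\qquad d(\bar\varphi_B)\to0\ \text{ in probability}. \tag{17}
$$

The coupling $u$ may vary along the limit.

Consider first $\nu(L)=\langle X_B^2\rangle_B\le1$. If $B$ is divided into $b^2$ squares, then $X_B=b^{-1}\sum X_{B_i}$. By (7), $\nu$ is non-increasing.

Suppose that $\nu(L)\ge\epsilon>0$ along some sequence, and fix a power $n$ of $K$. The number of scales $\ell\le L$ with $u\ell^{2-\gamma}\ge1$ diverges. By the pigeonhole principle we can choose such scales $\ell$, and powers $b\to\infty$ of $K$, with $nb\ell\le L$ and $\nu(\ell)-\nu(nb\ell)\to0$. On a subsequence $\nu(\ell)\to\nu_*\ge\epsilon$.

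Let $R$ be a rectangle of length $nb\ell$ and height $b\ell$. A stack of $n$ such rectangles is a square, so $\langle X_R^2\rangle_R\ge n\nu(nb\ell)$. On the other hand, $X_R=b^{-1}\sum X_{B_i}$ over $nb^2$ squares of side $\ell$. For $|s|\le1$ each of them has $\langle e^{sX}\rangle\le1+\frac12\nu(\ell)s^2+2s^4$, because $\langle\cosh X\rangle\le e^{1/2}$. Now (5) and (7) give, for $|t|\le b$,

$$
\tfrac12t^2n\,\nu(nb\ell)\le\ln\langle e^{tX_R}\rangle_R\le\tfrac12t^2n\,\nu(\ell)+2nt^4/b^2 .
$$

Hence $X_R$ converges in law to a Gaussian of variance $n\nu_*$, and $\langle\cos\beta X_R\rangle_R\to e^{-\beta^2n\nu_*/2}$.

Cutting $R$ into $n$ squares, however, gives $\langle\cos\beta X_R\rangle_R\ge p(b\ell)^2\ge c$ by (14), with $c$ independent of $n$. For large $n$ this is a contradiction. Thus $\nu(L)\to0$.

The form $\bar\varphi_B-Y_B$ has the horizontal current $(1-x/L)/L$, where $x$ is the distance of the bond midpoint from the left side. Its energy is at most one. Approximating this current by a constant on each of $b^2$ subsquares gives

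$$
\langle\Theta_B^2\rangle_B^{1/2}\le\nu(L/b)^{1/2}+1/b .
$$

Since $b$ is arbitrary, the variance tends to zero. The bound $\langle e^{t\Theta_B}\rangle_B\le e^{t^2/2}$ supplies uniform integrability, which proves the first half of (17).

Next divide $B$ into a fixed number $n=b^2$ of squares. Each $Y_{B_i}-\bar\varphi_B$ is a fixed linear combination of their $\Theta$'s, so it tends to zero in mean square. Apply the second inequality in (7) with $\lambda=1$ and $A_i=Y_{B_i}$. All Fourier coefficients in $\alpha$ of its numerators are non-negative, and the first is at least $c$ by (14). Therefore, uniformly in $\alpha$,

$$
\big\langle e^{n[\cos(\beta\bar\varphi_B+\alpha)-1]}\big\rangle_B\le e^{-cn(1-\cos\alpha)}+o(1).
$$

For small $\epsilon>0$, integrate over $\beta\epsilon/2\le|\alpha|\le\pi$. For large $n$, each configuration with $d(\bar\varphi_B)\ge\epsilon$ contributes at least $cn^{-1/2}$ on the left. The limiting probability of these configurations is thus at most $C\sqrt n\,e^{-cn\epsilon^2}$. Letting $n\to\infty$ completes (17).

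### B. Impact of the mass gap

Shifting the field shows that $Z(a)/Z(0)$ is a ratio of the type (3), with phases $n\beta a$. Cut the torus into congruent blocks $R$, each containing a square $B$ of side $L$, and reduce the periodic potential to its part with coefficient $u$. Of the mass term keep only $\frac12M^2L^2\bar\varphi_B^2$; the discarded part is a sum of squares. Summing the constant mode over periods gives

$$
E(a)\ge-\frac1{|R|}\ln\frac{\langle g(\bar\varphi_B-a)\rangle_R}{\langle g(\bar\varphi_B)\rangle_R},\qquad g(y)=\sum_{k\in\mathbb Z}e^{-M^2L^2(y-2hk)^2/2}. \tag{18}
$$

Take $R=B$, fix $t\ge8$, and choose $L$ with $t\le ML<Kt$. When $M^{2-\gamma}/u\to0$, (17) applies. The functions $g$ are equicontinuous and bounded away from zero, so the ratio in (18) is $(1+o(1))\,g(a)/g(0)$, uniformly in $a$. Since $g(0)\ge1$ and $g(a)\le Ce^{-M^2L^2d(a)^2/2}$,

$$
M^{-2}E(a)\ge\tfrac12d(a)^2-C/t^2-o(1).
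$$

As $t$ is arbitrary, this and (6) prove that $E/M^2\to d^2/2$ uniformly.

Insert this limit in (2). For $|\Phi|\le h$ the supremum is attained at $s=0$, because $d(s-h)\le\big||s|-h\big|$. By periodicity, uniformly in $\Phi$,

$$
\frac{V_{\rm eff}(\Phi)}{M^2}\to-\frac12d(\Phi)^2=-\frac{h^2}6+\sum_{n\ge1}\frac{2(-1)^{n+1}}{n^2\beta^2}\cos n\beta\Phi . \tag{19}
$$

These are the super-universal couplings which Ref. [1] obtained by matching LPA flows. They are asymptotically exact.

### C. Molecular phase

The limit (19) does not by itself imply a condensate at $M>0$. For that we use a Peierls argument with chessboard estimates [14].

Choose $8\le ML<8K$, let $N$ be a multiple of $2L$, and tile the torus by $N_b=(N/L)^2$ squares. The measure is reflection positive across lines of sites. For an event $\mathcal F$ in one square, let $w(\mathcal F)^{N_b}$ be the probability that its reflected copies occur in all squares. The chessboard estimate states that events $\mathcal F_i$ in distinct squares occur together with probability at most $\prod w(\mathcal F_i)$. The same holds for expectations of non-negative functions.

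The measure (1) is the positive measure $\langle\cdot\rangle_0$ with $a=0$, reweighted by $e^{-M^2h\sum\varphi_x}$. The normalizing factor is at least one, and (3) gives $\langle e^{j\sum\varphi_x}\rangle_0\le e^{N^2j^2/2M^2}$. The Schwarz inequality and the chessboard estimate therefore give, respectively,

$$
w\le e^{(MLh)^2}w_0^{1/2}\le Cw_0^{1/2},\qquad
\langle e^{\pm\bar\varphi_B}\rangle\le\exp\frac{(1+M^2L^2h)^2}{2M^2L^2}\le C, \tag{20}
$$

where $w_0$ refers to $a=0$.

Fix $0<\epsilon<h/2$. Call a square *good* if $d(\bar\varphi_B)<\epsilon$ and $|\Theta_B|<\epsilon$ for all four sides. Two good squares with a common side lie near the same point of $2h\mathbb Z$.

There are two ways for a square to be bad. For each of the eight events $\pm\Theta_B\ge\epsilon$, (7) and (17) give $w_0\le e^{-t\epsilon}+o(1)$ for any $t>0$.

The event $d(\bar\varphi_B)\ge\epsilon$ is covered by $O(\sqrt\lambda)$ windows $|\beta\bar\varphi_B+\alpha|\le\lambda^{-1/2}$ modulo $2\pi$, with $\beta\epsilon\le|\alpha|\le\pi$. For each window, (7) and (17) give

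$$
w_0\le e^{1/2}\,e^{-\lambda(1-\cos\beta\epsilon)}+o(1).
$$

Taking $t$ and $\lambda$ large, we conclude from (20) that any $k$ prescribed squares are all bad with probability at most $\omega^k$. Here $\omega\to0$ as $M^{2-\gamma}/u\to0$, uniformly in $N$ and in the bare potential.

Suppose that $B$ and $B'$ are not joined by a chain of good squares with common sides. Then some set of $k\ge1$ bad squares, connected through sides or corners, contains or surrounds one of them, or winds around the torus. In each case the set comes within $k$ block spacings of $B$ or $B'$, so there are at most $C^k$ choices. The total probability is at most $\sum_k(C\omega)^k\to0$.

Otherwise $\bar\phi_B$ and $\bar\phi_{B'}$ are within $\epsilon$ of the same odd multiple of $h$. The moment bound in (20) controls the exceptional event. Uniformly in the two squares, we obtain

$$
\langle\bar\phi_B\bar\phi_{B'}\rangle\ge(h-\epsilon)^2-o(1). \tag{21}
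$$

Averaging gives the same bound for $\langle(N^{-2}\sum\phi_x)^2\rangle$. By the exponential Chebyshev inequality, the upper limit of this quantity as $N\to\infty$ is at most $v^2$. Conversely, convexity and (6) give $v\le W'(M^2h)=h$. Hence $v\to h$, which completes part (a).

### D. Ionized phase

For a source $j\ge0$ the model is a ferromagnet with an even single-site weight. The second Griffiths inequality therefore makes $v$ non-increasing in $M$. For the pure cosine, (15) gives $v=0$ when $M^{2-\Delta}\ge Cu$. Part (a) with $\gamma=\Delta$ gives $v>0$ when $M^{2-\Delta}\le cu$. This proves part (b), and confirms the exponent of the phase boundary found in [1].

## IV. RG MICROSCOPE

Now let $\beta$ and the admissible $\gamma$ be arbitrary, and choose $8\le ML<8K$. In (18) let $R$ consist of $B$ and its right neighbour $B'$. Write $\bar\varphi_B=Y_{B'}+\Theta_B$ and cut between the squares. By (4) and (5),

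$$
\langle\cos\beta\bar\varphi_B\rangle_R\ge e^{-\beta^2/2}p(L).
$$

The Fourier coefficients of $g$ are proportional to $e^{-n^2\beta^2/2M^2L^2}$, and the shift $a=h$ reverses the odd ones. All cosine expectations are non-negative, so the ratio in (18) is at most $1-cp(L)$. With (6) and (14),

$$
\mathcal A\ge cM^2p(L)\ge c\min(M^2,uM^\gamma). \tag{22}
$$

The upper bound in part (c) follows from (6) and (15). The theorem is proved.

Two conclusions of the LPA have to be amended, both in the direction suggested by the Kosterlitz flow [15].

First, fix a bare coupling at $\beta^2>8\pi$ and set $u_0=u$. There is an admissible $\gamma$ with $2<\gamma<\Delta$. Restoring the cutoff, the amplitude in units of an observation scale $k$ obeys

$$
\frac{\mathcal A}{k^2}\ge c\,\frac{M^2}{k^2}\Big(\frac M\Lambda\Big)^{\gamma-2}.
$$

Since $\mathcal A=0$ without the periodic potential, the non-renormalizable coupling remains visible when $k$ is lowered together with $M/\Lambda$. The microscope therefore exists in the full theory. Along the path $k\propto\Lambda^{1-\Delta/2}$, on which the LPA signal is constant, the exact signal diverges as a power of $\Lambda$.

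Second, choose one $\kappa\le1$ valid for all $8\pi\le\beta^2\le16\pi$. Whenever

$$
8\pi\le\beta^2\le8\pi(1+\kappa u^2),
$$

we have $\Delta(1-\kappa u^2)<2$, so part (a) applies at small $M$. A coupling which is marginal or irrelevant at the Gaussian fixed point then breaks the symmetry and produces the potential (19).

## V. TWO PHASES OF QED$_2$

Bosonized QED$_2$ at $\theta=\pi$ is the pure cosine model with [2]

$$
\beta^2=4\pi,\qquad M=\frac{e}{\sqrt\pi\,\Lambda},\qquad u=c_0\frac m\Lambda .
$$

Here $e$ and $m$ are the charge and mass of the fermion, and $c_0$ is a number fixed by normal ordering. The electric field is $e\phi/\sqrt\pi$. Since $\Delta=1$, the cutoff cancels from $M^{2-\Delta}/u$, and the quoted weak-coupling input is the published theorem of [6].

Part (b) gives a critical fermion mass with

$$
c\le m_c/e\le C
$$

for all sufficiently large cutoffs. Charge conjugation is broken when $m/e>C$, and the condensate vanishes when $m/e<c$. As $m/e\to\infty$, uniformly in the cutoff, the spontaneous field tends to $\pm e/2$. With $\theta=\beta a$, Sect. III B gives the vacuum energy

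$$
E(\theta)=\frac{e^2}{8\pi^2}\Big[\min_{k\in\mathbb Z}(\theta-2\pi k)^2+o(1)\Big].
$$

This proves Coleman's picture for the lattice-regularized bosonic theory. Our constants come partly from a compactness argument, so they do not compete with the numerical value $m_c/e=0.333555(5)$ [4].

## VI. SUMMARY

The condensate and the super-universal potential of the MSG model have been derived for all $\beta^2<8\pi$, uniformly in the cutoff and in the higher harmonics of the stated signs. For the pure cosine, the critical mass and the IR amplitude are determined up to constant factors. At fixed bare coupling the condensate extends beyond $8\pi$, and the RG microscope is stronger than in the LPA.

For $6\pi\le\beta^2<8\pi$, the statements with the exact exponent $\Delta$ rely on the preprint [7]. The existence of the condensate and the limit (19) do not. We have not determined the critical exponents, the true boundary of the condensate above $8\pi$, or an upper bound matching (22) in that region.
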